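\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corol}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Od}{\mathbb O}
\newcommand{\Can}{2^{\N}}
\newcommand{\St}{\mathbf\Sigma^1_2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title{Bratteli diagrams and the isomorphism problem in Borel dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E15, 37B10, 37B05, 37A20, 54H05}
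\keywords{Borel dynamical systems, Bratteli-Vershik model, Toeplitz subshift, countable Borel equivalence relation, Borel reducibility.}

\begin{abstract}
Ordered Bratteli diagrams provide models for all aperiodic Borel automorphisms. We determine the exact complexity of classifying these models up to Borel isomorphism.

We prove the following. $(i)$ Borel embeddability is a universal $\St$ quasi-order, and Borel isomorphism is a universal $\St$ equivalence relation. This holds already for standard simple diagrams whose Vershik maps are uniquely ergodic binary Toeplitz subshifts, all isomorphic in measure to one odometer. $(ii)$ The same holds for stationary generalized Bratteli diagrams. $(iii)$ For countable Borel equivalence relations, Borel reducibility is a universal $\St$ quasi-order, and both bireducibility and isomorphism are universal $\St$ equivalence relations.
\end{abstract}

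\maketitle
\tableofcontents

\section{Introduction}\label{intro}

This paper concerns the basic classification problem of Borel dynamics: when are two Borel automorphisms conjugate by a Borel bijection? We show that this problem is as complex as its definition allows, and that its full complexity is present among the simplest minimal homeomorphisms of a Cantor set.
\vskip 0.3cm

\textit{Bratteli diagrams and classification.}
Herman, Putnam and Skau \cite{HPS} represented Cantor minimal systems as Vershik maps of ordered Bratteli diagrams. This led to the classification of such systems up to orbit equivalence by Giordano, Putnam and Skau \cite{GPS}. Bezuglyi, Dooley and Kwiatkowski \cite{BDK} showed that every aperiodic Borel automorphism is a Vershik map, provided that the levels of the diagram may be countably infinite. The dynamics of these \textit{generalized} Bratteli diagrams, especially of stationary ones, was developed by Bezuglyi, Jorgensen, Karpel and Sanadhya \cite{BJKS}. They show, among other things, that order isomorphic diagrams give Borel isomorphic systems. It is natural to ask what it takes, in general, for two diagrams to give Borel isomorphic systems.

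Several neighboring problems are understood. Up to Borel orbit equivalence, non-smooth aperiodic Borel automorphisms are classified by the number of ergodic invariant probability measures \cite{DJK}. The aperiodic parts of mixing shifts of finite type are classified up to Borel isomorphism by entropy \cite{Hochman}. Isomorphism of ergodic measure preserving transformations is analytic but not Borel \cite{FRW}. Topological conjugacy of Cantor minimal systems has the complexity of isomorphism of countable graphs \cite{Dai}, and for subshifts it is a countable Borel equivalence relation.
\vskip 0.3cm

\textit{Borel isomorphism: earlier results.}
Eigen, Hajian and Weiss \cite{EHW} found uncountably many non-isomorphic Borel automorphisms with no finite invariant measure. Adams and Kechris \cite{AK} proved that Borel reducibility and bireducibility of countable Borel equivalence relations are $\St$-complete \textit{as sets of pairs}. Clemens \cite{Clemens} proved the same for isomorphism of Borel automorphisms. Gao \cite{Gao} showed that every \textit{analytic} equivalence relation is Borel reducible to bireducibility of countable Borel equivalence relations, and obtained analogous results for Borel automorphisms.

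These results do not locate the problems in the hierarchy of Borel reducibility. The obvious upper bound is a \textit{universal} $\St$ equivalence relation, that is, one to which every $\St$ equivalence relation can be reduced. To our knowledge, it was not known whether any of the above relations attains this bound. We prove that all of them do. Moreover, the earlier work deals with arbitrary Borel automorphisms, whereas our examples are strictly ergodic subshifts. They become isomorphic to each other after removing sets that are null for the invariant measure.
\vskip 0.3cm

\textit{The method.}
A true $\St$ statement has a witness, and a false witness is refuted by a branch through a tree. We build extensions of an odometer in which a point of the base lists countably many branches and a point of the fiber carries a proposed witness. A two-point extension along each listed branch is trivial unless that branch refutes the witness. An equivariant Borel map cannot adapt the witness to the list, and so it has to use a true one.

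The use of uniformization to obtain $\St$-hardness goes back to \cite{AK}. Our diagonalization lemma is a variant of H.~Friedman's Borel diagonalization theorem \cite{Friedman}, and its proof uses a topology resembling the almost disjoint coding of Jensen and Solovay \cite{JS}. Building transitivity into the witnesses is an idea familiar from Louveau and Rosendal \cite{LR}. Toeplitz flows with prescribed singular fibers go back to Williams \cite{Williams}, and their Bratteli diagrams to Gjerde and Johansen \cite{GJ}. Profinite actions of $\SL_n(\Z)$ were used to produce incomparable equivalence relations by Thomas \cite{Thomas}.
\vskip 0.3cm

\textit{The outline of the paper and main results.}
Sections \ref{sect:basic} and \ref{sect:tree} contain the definitions and two lemmas on the binary tree. In Section \ref{sect:family} we associate with a $\St$ quasi-order $\preceq$ on $\Can$ a continuous family of Toeplitz systems $X_x$, $x\in\Can$. Section \ref{sect:main} proves our main result, Theorem \ref{thm:main}: the system $X_x$ is Borel embeddable in $X_y$ if and only if $x\preceq y$. Theorem \ref{thm:stat} in Section \ref{sect:stat} gives the same conclusion for stationary generalized Bratteli diagrams. Theorem \ref{thm:cber} in Section \ref{sect:cber} gives it for Borel reducibility of countable Borel equivalence relations. Section \ref{sect:OP} lists open problems. The rigidity theorems stated in Appendix \ref{app} are needed only in Section \ref{sect:cber}.

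\section{Basic definitions and facts}\label{sect:basic}

In this section we fix the terminology and describe the diagrams that we use. We write $\N=\{0,1,2,\dots\}$ and refer to \cite{Kechris} for descriptive set theory.

\subsection{Borel systems and universal quasi-orders}
A \textit{Borel system} $(X,T)$ is a standard Borel space with a Borel automorphism. An \textit{embedding} of Borel systems is an equivariant Borel injection. Its image is an invariant Borel set. Hence, by the Schr\"oder--Bernstein argument, two systems that embed in each other are Borel isomorphic. In the same way, two Borel equivalence relations are isomorphic if each is isomorphic to the restriction of the other to an invariant Borel set.

A set is $\St$ if it is a projection of a coanalytic set. A relation $R$ is \textit{Borel reducible} to a relation $R'$ if there is a Borel map $f$ with $xRy\Leftrightarrow f(x)R'f(y)$.

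\begin{definition}
A $\St$ quasi-order (equivalence relation) is \textit{universal} if every $\St$ quasi-order (equivalence relation) on a standard Borel space is Borel reducible to it.
\end{definition}

It suffices to test universality on relations on $\Can$.

\begin{remark}\label{rem:upper}
Consider a Borel family of Borel systems, that is, the invariant fibers of a Borel map from one Borel system to a parameter space. Embeddability and isomorphism are $\St$ relations between the parameters. Indeed, they assert that there is a code of a Borel map with certain properties at all points, and both being a code and having these properties are coanalytic conditions. The same applies to reducibility and isomorphism in a Borel family of countable Borel equivalence relations.

Binary subshifts form a Borel family. So do ordered generalized Bratteli diagrams, with the Vershik map acting on the paths that are not tail equivalent to a minimal or maximal path. By \cite{BDK}, the latter family contains a copy of every aperiodic Borel automorphism.
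\end{remark}

\subsection{Bratteli diagrams with equal row sums}\label{subsec:ERS}
Let $V_n$ be finite sets, let $p_n\ge2$, and let
$$\varphi_n:V_{n+1}\times\{0,\dots,p_n-1\}\to V_n,\qquad n\in\N,$$
be surjections. They define an ordered Bratteli diagram: a vertex $v\in V_{n+1}$ has $p_n$ incoming edges, and the edge number $d$ comes from $\varphi_n(v,d)$. An infinite path is a sequence $q=(d_n,v_n)_{n\in\N}$ with $v_n=\varphi_n(v_{n+1},d_n)$. We call the $d_n$ its \textit{digits}. Two paths \textit{agree from level $n$ on} if they have the same $d_l$ and $v_l$ for all $l\ge n$.

We always assume that $\varphi_n(\cdot,0)$ and $\varphi_n(\cdot,p_n-1)$ are constant. Then there is one minimal path and one maximal path, and the Vershik map $T$ is a homeomorphism of the path space.

Put $h_n=p_0\cdots p_{n-1}$, and let $\Od=\varprojlim\Z/h_n\Z$ be the odometer, whose elements we write as digit sequences. The map $\pi(q)=(d_n)$ satisfies $\pi(Tq)=\pi(q)+1$. If $q'$ agrees with $q$ from level $n$ on, then
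\begin{equation}\label{eq:shift}
q'=T^jq,\qquad\text{where } j=\sum_{l<n}(d'_l-d_l)h_l .
\end{equation}
Every choice of $d'_0,\dots,d'_{n-1}$ gives exactly one such $q'$. If the digits of $q$ are neither eventually minimal nor eventually maximal, then the orbit of $q$ is its tail equivalence class.

\section{Labelings of the binary tree}\label{sect:tree}

This section contains the set-theoretic part of the argument. \textit{From now on we fix a $\St$ quasi-order $\preceq$ on $\Can$.}

Let $\T$ be the tree of finite binary words, and let $\T_n$ be the set of words of length $n$. A \textit{branch} is an element $b\in\Can$. We identify it with the set of its initial segments $b|n$. A set $A\subset\T$ is \textit{well-founded} if it meets every branch in a finite set.

\begin{lemma}\label{lem:normal}
There are sets $A(x,y,w)\subset\T$, for $x,y,w\in\Can$, with the following properties. The set $A(x,y,w)\cap\T_n$ depends only on $x|n$, $y|n$, $w|n$. Moreover, $x\preceq y$ if and only if $A(x,y,w)$ is well-founded for some $w$.
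\end{lemma}

\begin{proof}
By the normal form for $\St$ sets, there is a tree $S$ on $\{0,1\}^3\times\N$ such that $x\preceq y$ if and only if, for some $w$, no $f\in\N^{\N}$ satisfies $(x|k,y|k,w|k,f|k)\in S$ for all $k$. Let $A(x,y,w)$ consist of the words $0^{f_0}1\cdots0^{f_{k-1}}1$, $k\ge1$, such that $(x|k,y|k,w|k,(f_0,\dots,f_{k-1}))\in S$.
\end{proof}

We call such a $w$ a \textit{witness} for $x\preceq y$.

A \textit{labeling} is a function $\sigma:\T\to\{0,1\}$. Put $s^\sigma=s\sigma(s)$. The \textit{thread} of a word $s$ is the sequence $s,s^\sigma,(s^\sigma)^\sigma,\dots$. We say that $\sigma$ \textit{follows} a branch $b$ if $\sigma(b|n)=b(n)$ for all large $n$. These are exactly the branches traced by the threads. They form a countable set, which is not affected by finite changes of $\sigma$. For a branch $u$, put
$$\Sigma_u=\{\sigma:\ \sigma(u|n)=u(n)\text{ for all }n\}.$$

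\begin{lemma}\label{lem:diag}
Let $\Phi$ be a Borel map from $\Sigma_u$ to a standard Borel space that is invariant under finite changes. Then there is a value $\Phi^*$ such that every branch is followed by some $\sigma\in\Sigma_u$ with $\Phi(\sigma)=\Phi^*$.
\end{lemma}

\begin{proof}
Let $\tau\in\Sigma_u$, let $n\in\N$, and let $D\ni u$ be a finite set of branches with distinct initial segments of length $n$. Denote by $[\tau,n,D]$ the set of $\sigma\in\Sigma_u$ that coincide with $\tau$ on the words of length less than $n$ and satisfy $\sigma(b|l)=b(l)$ for all $b\in D$ and $l\ge n$. This set is non-empty and compact in the product topology.

If $\sigma\in[\tau,n,D]\cap[\tau',n',D']$, then for large $l$ the set $[\sigma,l,D\cup D']$ contains $\sigma$ and lies in this intersection. So these sets form a base of a topology $\mathcal O$, which refines the product topology. By compactness, a decreasing sequence of basic sets has non-empty intersection. Therefore no non-empty $\mathcal O$-open set is $\mathcal O$-meager. Since $\mathcal O$ refines the product topology, every Borel set has the Baire property for $\mathcal O$.

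Flipping the values of $\sigma$ on a finite set of words disjoint from $u$ is a homeomorphism for $\mathcal O$. Any two basic sets contain subsets of the form $[\tau,l,D]$ and $[\tau',l,D]$ with the same $l$ and $D$, and one of these is mapped onto the other by such a flip. It follows that every Borel set invariant under finite changes is meager or comeager for $\mathcal O$. Applying this to the preimages of a countable separating family, we see that $\Phi$ has a constant value $\Phi^*$ on an $\mathcal O$-comeager set.

For any branch $b$, this comeager set meets $[\tau,n,\{u,b\}]$, where $\tau$ is arbitrary and $n$ is large.
\end{proof}

\begin{definition}\label{def:chain}
A \textit{chain} is an element $c=(z_{i+1},w_i,e_i)_{i\in\N}$ of the compact space $\mathcal C=(\Can\times\Can\times\{0,1\})^{\N}$. The position $i$ is \textit{flagged} if $e_i=1$. To \textit{start $c$ at $x$} means to put $z_0=x$. We then write
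$$S_i(x,c)=A(z_{i+1},z_i,w_i),\qquad i\in\N.$$
\end{definition}

We will use three simple facts about chains.
\begin{enumerate}
\item[(C1)] If all $S_i(y,c)$ are well-founded, then $z_i\preceq y$ for all $i$.
\item[(C2)] Let $w$ be a witness for $x\preceq y$, and let $c^+$ be the chain obtained by putting the triple $(x,w,0)$ in front of $c$. Then $S_0(y,c^+)$ is well-founded. The position $i+1$ of $c^+$, started at $y$, has the same point, the same flag and the same set $S$ as the position $i$ of $c$, started at $x$.
\item[(C3)] For every $x$ there is a chain $c^x$ such that $z_i=x$ for all $i$, all $S_i(x,c^x)$ are well-founded, and only the position $0$ is flagged.
\end{enumerate}

\section{A family of simple Bratteli diagrams}\label{sect:family}

Here we construct ordered diagrams $B_x$, $x\in\Can$, of the type described in Subsection \ref{subsec:ERS}. We then show that $x\preceq y$ yields an embedding of the corresponding systems.

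\subsection{The construction}
For a chain $c$ started at $x$, define $A_i(x,c)\subset\T$ by
$$
A_i(x,c)=\begin{cases}
\{0s:s\in S_i(x,c)\}, & e_i=0,\\
\{0s:s\in S_i(x,c)\}\cup\{(1z_i)|n:n\in\N\}, & e_i=1.
\end{cases}
$$
Here $1z_i$ is the branch obtained by putting the symbol $1$ in front of $z_i$. Let $c[n]$ consist of the first $n$ triples of $c$, with all branches cut to length $n$. For $i<n$, the set $A_i(x,c)\cap\T_n$ is determined by $x|n$ and $c[n]$.

\textit{Vertices.} Let $W_n$ be the finite set of tuples $(c[n],\varepsilon_0,\dots,\varepsilon_{n-1})$, where $c\in\mathcal C$ and $\varepsilon_i:\T_n\to\Z/2\Z$. For $n\ge1$ put $V_n=W_n\sqcup\{0_n,1_n\}$. Put $V_0=\{0_0,1_0\}$, and identify the only element of $W_0$ with $0_0$.

\textit{Digits.} Put $k_n=n+2$ and $L_n=4^{2^n}$. Fix an integer
$$m_n>k_n^{L_n+1}+L_n+|V_n|+|V_{n+1}|,$$
and let $p_n=4m_n$. There are three kinds of digits at level $n$.

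\smallskip
(1) The \textit{core digits} are the numbers $2m_n+k_n^t$ with $1\le t\le L_n$. We identify them with the $L_n$ pairs $(\sigma,\beta)$ of functions $\T_n\to\Z/2\Z=\{0,1\}$. For a core digit $(\sigma,\beta)$ we set
$$
\varphi_n\big((c[n+1],\varepsilon_0,\dots,\varepsilon_n),(\sigma,\beta)\big)=(c[n],\varepsilon'_0,\dots,\varepsilon'_{n-1}),
$$
where
$$\varepsilon'_i(s)=\varepsilon_i(s^\sigma)+\mathbf 1_{A_i(x,c)}(s)\,\beta(s),\qquad s\in\T_n .$$
A core digit sends both $0_{n+1}$ and $1_{n+1}$ to one fixed element of $W_n$.

(2) For every $v\in V_{n+1}\setminus\{0_{n+1}\}$, we choose one further digit in the interval $(2m_n,4m_n-1)$, called the \textit{probe} for $v$. It sends $v$ to $1_n$ and all other vertices to $0_n$. The probe for $1_{n+1}$ is denoted by $t_n$.

(3) All remaining digits are \textit{resets}, which means that $\varphi_n(\cdot,d)$ is constant. The constant is $0_n$ for $0\le d<2m_n$, and it is $1_n$ for $d=2m_n$ and $d=4m_n-1$. The other constants are chosen so that every vertex of $V_n$ occurs.
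\smallskip

All choices are independent of $x$. Only the maps in (1) depend on $x$, and $\varphi_n$ depends only on $x|n$. We denote the resulting diagram by $B_x$ and its Bratteli-Vershik system by $(X_x,T)$. The odometer $\Od$ depends neither on $x$ nor on $\preceq$.

The differences $k_n^t-k_n^{t'}$ with $t\ne t'$ are pairwise distinct and smaller than $p_n/2$ in absolute value. Consequently,
\begin{equation}\label{eq:sidon}
\text{if }\eta\not\equiv0\ (\mathrm{mod}\ p_n),\text{ then }d+\eta\ (\mathrm{mod}\ p_n)\text{ is core for at most one core digit }d .
\end{equation}

\begin{prop}\label{prop:toeplitz}
The diagram $B_x$ is simple. The system $(X_x,T)$ is uniquely ergodic, and $\pi$ is one-to-one over a set of full Haar measure in $\Od$. Moreover, $(X_x,T)$ is topologically conjugate to a binary Toeplitz subshift that depends continuously on $x$.
\end{prop}

\begin{proof}
The resets join every vertex of $V_n$ to every vertex of $V_{n+1}$. So $B_x$ is simple and $T$ is minimal. A path with infinitely many resets is determined by its digits. At least half of the digits at each level are resets, so almost every point of $\Od$ has a single preimage. Every invariant probability measure projects to Haar measure, and is therefore unique.

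Consider the continuous coding $q\mapsto(v_0(T^jq))_{j\in\Z}\in V_0^{\Z}$. The sequence of level $n$ vertices visited by an orbit, one entry for each block of $h_n$ steps, is a concatenation of the words
$$\varphi_n(v,0)\cdots\varphi_n(v,p_n-1),\qquad v\in V_{n+1}.$$
Each of these words begins with a run of exactly $2m_n$ letters $0_n$, contains no other run of that length, and ends with $1_n$. Hence the concatenation can be parsed in only one way. Thanks to the probes, different vertices $v$ have different words. By induction on $n$, the coding determines all digits and all vertices of $q$. Thus it is a conjugacy onto a subshift.

A minimal subshift that is an almost one-to-one extension of an odometer is Toeplitz \cite{Down}. Its words of length $h_n$ are determined by $\varphi_0,\dots,\varphi_n$, which gives the continuity in $x$.
\end{proof}

\subsection{The fibers over the odometer}
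We call a digit sequence, or a path, \textit{eventually core} if all but finitely many of its digits are core. These paths form an invariant Borel set on which orbits are tail equivalence classes.

\begin{lemma}\label{lem:fibers}
Let $d=(d_n)\in\Od$.
\begin{enumerate}
\item Suppose that $d$ is not eventually core. Then $\pi^{-1}(d)$ is a single path, unless $d_n=t_n$ for all large $n$. In the latter case it consists of two paths, whose vertices are eventually $0_n$ and eventually $1_n$, respectively.
\item Suppose that $d_n$ is core for all $n\ge N$. These digits define functions $\sigma,\beta$ on the words of length at least $N$. Then $\pi^{-1}(d)$ is naturally identified with the set of pairs $(c,(\varepsilon_i)_{i\in\N})$, where $c\in\mathcal C$ and each $\varepsilon_i$ is a $\Z/2\Z$-valued function on the words of length at least $N$ such that
\begin{equation}\label{eq:marks}
\varepsilon_i(s)=\varepsilon_i(s^\sigma)+\mathbf 1_{A_i(x,c)}(s)\,\beta(s).
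\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $d_n$ is a reset, then it determines $v_n$. If $d_{n+1}$ is a probe and $d_n\ne t_n$, then again $d_n$ determines $v_n$. Indeed, $v_{n+1}\in\{0_{n+1},1_{n+1}\}$, and $t_n$ is the only digit that distinguishes these two vertices. If one of these two situations occurs infinitely often, then the path is determined by its digits.

Otherwise there are infinitely many probes, and for large $n$ a probe at level $n+1$ forces $d_n=t_n$. Hence $d_n=t_n$ for all large $n$. It remains to note that $t_n$ sends $0_{n+1}$ to $0_n$, sends $1_{n+1}$ to $1_n$, and takes no other values.

(2) Core digits take values in $W_n$, so $v_n\in W_n$ for all $n\ge N$. These vertices determine a chain $c$ and, for each $i$, a solution $\varepsilon_i$ of \eqref{eq:marks} on the words of length at least $\max(N,i+1)$. Equation \eqref{eq:marks} extends $\varepsilon_i$ uniquely to all lengths at least $N$. Conversely, such data define the vertices $v_n$ for $n\ge N$, and hence the whole path.
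\end{proof}

We call $c$ the \textit{chain} of the path, and the $\varepsilon_i$ its \textit{marks}. The chain is constant along orbits. Two paths whose digits are core and equal from level $n$ on agree from level $n$ on if and only if they have the same chain and the same marks on the words of length at least $n$.

If the thread of $s$ meets a set $A\subset\T$ in finitely many words, we put
$$\kappa_A(s)=\sum\{\beta(t):\ t\in A,\ t\text{ belongs to the thread of }s\}.$$
Then $\kappa_A(s)=\kappa_A(s^\sigma)+\mathbf 1_A(s)\beta(s)$. The value $\kappa_A(s)$ depends only on the digits at the levels $n\ge|s|$. If $A$ is well-founded, then $\kappa_A$ is defined for every eventually core digit sequence.

\begin{prop}\label{prop:embed}
If $x\preceq y$, then there is an embedding of $X_x$ in $X_y$ that commutes with $\pi$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:fibers}(1), the parts of $X_x$ and $X_y$ that are not eventually core are isomorphic over $\Od$.

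On the eventually core part, define $\Theta$ by keeping the digits and setting
$$\Theta\big(c,(\varepsilon_0,\varepsilon_1,\dots)\big)=\big(c^+,(\kappa_A,\varepsilon_0,\varepsilon_1,\dots)\big),\qquad A=A_0(y,c^+),$$
with $c^+$ as in (C2). The set $A$ is well-founded, and $A_{i+1}(y,c^+)=A_i(x,c)$. So the right side describes a path of $B_y$, and this path does not depend on the choice of $N$ in Lemma \ref{lem:fibers}(2).

The map $\Theta$ is Borel and injective. If two eventually core paths agree from a sufficiently high level $n$ on, then so do their images. Since $\Theta$ preserves the digits, \eqref{eq:shift} shows that it commutes with $T$.
\end{proof}

\section{Borel isomorphism of Toeplitz systems}\label{sect:main}

In this section we prove the converse of Proposition \ref{prop:embed} and obtain the main result.

\begin{theorem}\label{thm:main}
For every $\St$ quasi-order $\preceq$ on $\Can$, there is a continuous family $(B_x)_{x\in\Can}$ of simple ordered Bratteli diagrams with the following properties.
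\begin{enumerate}
\item Each $(X_x,T)$ is topologically conjugate to a uniquely ergodic binary Toeplitz subshift, which depends continuously on $x$ and is isomorphic in measure to the fixed odometer $\Od$.
\item $X_x$ is Borel embeddable in $X_y$ if and only if $x\preceq y$.
\item $X_x$ is Borel isomorphic to $X_y$ if and only if $x\preceq y$ and $y\preceq x$.
\end{enumerate}
\end{theorem}

\subsection{Test paths}
Fix $x$, and let $u$ be the branch $1x$. Equip $\Xi=(\Z/2\Z)^{\T}$ with Haar measure. By the zero-one law, a measurable function on $\Xi$ that is invariant under finite changes is almost surely constant.

For $\xi\in\Xi$, define $\beta:\T\to\Z/2\Z$ by
$$\beta(s)=\xi(s)\quad\text{if }s\notin u,\qquad\beta(u|n)=\xi(u|n)+\xi(u|(n+1)).$$
For $\sigma\in\Sigma_u$ and $\xi\in\Xi$, let $P(\sigma,\xi)\in X_x$ be the following path. All its digits are core and are given by $(\sigma,\beta)$. Its chain is $c^x$. Its marks are
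$$\varepsilon_0(u|n)=\xi(u|n),\qquad\varepsilon_i(s)=\kappa_{A_i(x,c^x)}(s)\quad\text{if }i\ge1\text{ or }s\notin u.$$
By (C3), the only branch with an infinite intersection with one of the sets $A_i(x,c^x)$ is $u$, and this happens only for $i=0$. Also, the thread of a word $s\notin u$ never meets $u$. So the marks are well defined, and they satisfy \eqref{eq:marks}.

The map $P$ is Borel and has the following properties.
\begin{enumerate}
\item[(P1)] If $(\sigma,\xi)$ and $(\sigma',\xi')$ coincide on the words of length at least $n$, then the two paths agree from level $n$ on.
\item[(P2)] Put $\ol\xi=\xi+\mathbf 1_u$. Then $P(\sigma,\xi)$ and $P(\sigma,\ol\xi)$ are different paths with the same digits. The map $\xi\mapsto\ol\xi$ preserves the measure.
\item[(P3)] The map $\xi\mapsto\beta$ is a continuous surjective homomorphism, so $\beta$ is uniformly distributed. Hence, for fixed $\sigma$, the digits of $P(\sigma,\xi)$ are independent, and each is uniformly distributed on a set of at least two core digits.
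\end{enumerate}

\subsection{Embeddings yield witnesses}

\begin{prop}\label{prop:converse}
Let $Z\subset X_x$ be an invariant Borel set that contains $P(\sigma,\xi)$ for every $\sigma\in\Sigma_u$ and almost every $\xi$. If there is an embedding $F:Z\to X_y$, then $x\preceq y$.
\end{prop}

\begin{proof}
\textit{Step 1: $F$ preserves the digits up to a power of $T$.}
Fix $\sigma$, and write $P(\xi)=P(\sigma,\xi)$ and $Q(\xi)=F(P(\xi))$. By (P1) and equivariance, $\pi(Q(\xi))-\pi(P(\xi))$ is invariant under finite changes of $\xi$. So it is almost surely equal to a constant $g\in\Od$.

By (P2) and the injectivity of $F$, the paths $Q(\xi)$ and $Q(\ol\xi)$ are almost surely different and have the same digits. The two-point fibers in Lemma \ref{lem:fibers}(1) form a countable set, and the distribution of $Q(\xi)$ has no atoms. Therefore $Q(\xi)$ is almost surely eventually core.

Let $d_n$ be the digits of $P(\xi)$. The $n$-th digit of $Q(\xi)$ is $d_n+\eta_n$ modulo $p_n$, where $\eta_n$ is the $n$-th digit of $g$ plus a carry. Thus $\eta_n$ is determined by $d_0,\dots,d_{n-1}$. Given these digits, if $\eta_n\not\equiv0$, then by \eqref{eq:sidon} and (P3) the $n$-th digit of $Q(\xi)$ fails to be core with probability at least $1/2$. The conditional Borel--Cantelli lemma now shows that, almost surely, $\eta_n\equiv0$ for all large $n$.

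So adding $g$ changes only finitely many digits of $\pi(P(\xi))$, and hence $g\in\Z\subset\Od$. Put $Q^\circ(\xi)=T^{-g}Q(\xi)$. Almost surely, $Q^\circ(\xi)$ has the same digits as $P(\xi)$.

\smallskip
\textit{Step 2: the chain does not depend on the listed branches.}
The chain of $F(P(\sigma,\xi))$, where it is defined, is a Borel function of $(\sigma,\xi)$ that is invariant under finite changes of both variables. For each $\sigma$ it is almost surely equal to a constant $c(\sigma)$. The map $c:\Sigma_u\to\mathcal C$ is invariant under finite changes, and it is Borel because integrals of bounded Borel functions depend on parameters in a Borel way.

By Lemma \ref{lem:diag}, there is a chain $c^*=(z_{i+1},w_i,e_i)_{i\in\N}$ such that every branch is followed by some $\sigma$ with $c(\sigma)=c^*$. Start $c^*$ at $y$ and put $A_i=A_i(y,c^*)$.

Suppose that $c(\sigma)=c^*$, and let $\varepsilon_i^\xi$ denote the marks of $Q^\circ(\xi)$. We discard a null set of $\xi$ that is invariant under finite changes. Let $\xi$ and $\xi'$ coincide on the words of length at least $n$. Then $P(\xi')=T^jP(\xi)$ with $j$ as in \eqref{eq:shift}, and so $Q^\circ(\xi')=T^jQ^\circ(\xi)$. Since $Q^\circ(\xi)$ has the same digits as $P(\xi)$, the paths $Q^\circ(\xi)$ and $Q^\circ(\xi')$ agree from level $n$ on. We conclude that
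\begin{equation}\label{eq:adapted}
\varepsilon_i^\xi(s)\text{ is not affected by changing $\xi$ on words shorter than }s .
\end{equation}

\smallskip
\textit{Step 3: every branch $b\ne u$ meets every $A_i$ in a finite set.}
Choose $\sigma$ that follows $b$ and satisfies $c(\sigma)=c^*$. Choose $n_0$ such that $b|n_0\notin u$ and $\sigma(b|l)=b(l)$ for $l\ge n_0$. Put $M(\xi)=\varepsilon_i^\xi(b|n_0)$. By \eqref{eq:marks}, for all $n>n_0$,
$$M(\xi)=\varepsilon_i^\xi(b|n)+\sum_{n_0\le l<n}\mathbf 1_{A_i}(b|l)\,\xi(b|l).$$
Suppose that $l\ge n_0$ and $b|l\in A_i$. Taking $n=l+1$ and using \eqref{eq:adapted}, we see that flipping the single coordinate $\xi(b|l)$ almost surely flips $M(\xi)$. But $M$ is measurable, so outside a set of measure $1/4$ it coincides with a function of finitely many coordinates. Hence there are only finitely many such $l$.

It follows that all the sets $S_i(y,c^*)$ are well-founded. It also follows that $1z_i=u$, that is, $z_i=x$, for every flagged position $i$.

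\smallskip
\textit{Step 4: some position is flagged.}
Suppose not. Then all $A_i$ are well-founded. Fix any $\sigma$ with $c(\sigma)=c^*$. By \eqref{eq:marks}, the difference $\varepsilon_i^\xi(s)-\kappa_{A_i}(s)$ is constant along the thread of $s$. By \eqref{eq:adapted}, it is therefore invariant under all finite changes of $\xi$, and so it is almost surely constant.

There are only countably many pairs $(i,s)$. Thus, on a set of full measure, $Q^\circ(\xi)$ is a function of $\beta$ alone. Then $Q^\circ(\xi)=Q^\circ(\ol\xi)$ almost surely, which contradicts (P2) and the injectivity of $F$.

\smallskip
We have found a position $i$ with $z_i=x$, and all $S_i(y,c^*)$ are well-founded. By (C1), $x\preceq y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:toeplitz}. Part (2) follows from Propositions \ref{prop:embed} and \ref{prop:converse}. Part (3) follows from (2) and the Schr\"oder--Bernstein argument.
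\end{proof}

\begin{corol}\label{cor:universal}
Borel embeddability is a universal $\St$ quasi-order, and Borel isomorphism is a universal $\St$ equivalence relation, on each of the following classes: uniquely ergodic binary Toeplitz subshifts, Cantor minimal systems, and ordered generalized Bratteli diagrams. In particular, Borel isomorphism of arbitrary ordered generalized Bratteli diagrams is Borel reducible to Borel isomorphism of Toeplitz subshifts.
\end{corol}

\begin{proof}
The upper bounds are given by Remark \ref{rem:upper}. For the first two classes, apply Theorem \ref{thm:main}, noting that an equivalence relation is a quasi-order.

For the third class, take countably many copies of $B_x$ side by side and discard the orbit of the extreme paths in each copy. This orbit is not eventually core, so Proposition \ref{prop:embed} still applies. For the converse, Step 1 above shows that, for each $\sigma$, almost all test paths from one copy are mapped into a single copy. The index of that copy is invariant under finite changes of $\sigma$. Composing with the projection onto one copy therefore preserves the injectivity used in Steps 1 and 4, and the proof of Proposition \ref{prop:converse} applies unchanged.
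\end{proof}

\begin{remark}
(1) Let $D\subset\Can$ be a complete $\St$ set. Apply Theorem \ref{thm:main} to the relation ``$x=y$, or $x,y\in D$''. We obtain a single Toeplitz subshift whose Borel isomorphism class is $\St$-complete.

(2) If the tree $S$ in Lemma \ref{lem:normal} is computable, then so is the map $x\mapsto B_x$. For a $\Sigma^1_2$ sentence $\psi$, consider the relation ``$x=y$ or $\psi$''. It yields two computable Toeplitz subshifts that are Borel isomorphic if and only if $\psi$ holds. One can take for $\psi$ the statement that ZFC has a countable transitive model.
\end{remark}

\section{Stationary generalized Bratteli diagrams}\label{sect:stat}

There are only countably many stationary ordered standard Bratteli diagrams. We show that, with countably infinite levels, stationarity does not simplify the isomorphism problem at all.

As in \cite{BJKS}, a \textit{stationary ordered generalized Bratteli diagram} has the same countably infinite set of vertices at each level and the same ordered edges between consecutive levels, with finitely many edges entering each vertex. A \textit{Vershik map} is a Borel automorphism of the path space that extends the successor map.

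\begin{theorem}\label{thm:stat}
For every $\St$ quasi-order $\preceq$ on $\Can$, there is a continuous family of stationary ordered generalized Bratteli diagrams $\wt B_x$, with Vershik maps on their path spaces $\wt X_x$, such that $\wt X_x$ is Borel embeddable in $\wt X_y$ if and only if $x\preceq y$. Consequently, $\wt X_x$ and $\wt X_y$ are Borel isomorphic if and only if $x\preceq y\preceq x$.
\end{theorem}

\begin{proof}
Every level of $\wt B_x$ is a copy of $\bigsqcup_nV_n$. A vertex $v\in V_{n+1}$ has the same ordered incoming edges as in $B_x$. Each of the two vertices of $V_0$ has two incoming edges, the first from $0_0$ and the second from $1_0$.

A path either stays in $V_0$ forever, or there is $m\in\Z$ such that its vertex at level $n$ lies in $V_{n+m}$ for all large $n$. This splits $\wt X_x$ into Borel pieces, each of which is the path space of a diagram as in Subsection \ref{subsec:ERS}. The paths of the first kind form the dyadic odometer. For $m\ge0$, the piece $X_x^{(m)}$ comes from $B_x$ with the first $m$ levels deleted. For $m<0$, it comes from $B_x$ preceded by $|m|$ levels with two reset digits. The Vershik maps of the pieces together form a Vershik map of $\wt X_x$.

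Lemma \ref{lem:fibers} and Proposition \ref{prop:embed} involve only the tails of paths, so they hold for every $X_x^{(m)}$. Hence $x\preceq y$ implies that $\wt X_x$ embeds in $\wt X_y$.

Conversely, let $F:\wt X_x\to\wt X_y$ be an embedding. Fix $\sigma\in\Sigma_u$, regard $P(\sigma,\xi)$ as a point of $X_x^{(0)}=X_x$, and put $Q(\xi)=F(P(\sigma,\xi))$. By Proposition \ref{prop:converse}, applied to $Z=X_x^{(0)}\cap F^{-1}(X_y^{(0)})$, it is enough to show that $Q(\xi)\in X_y^{(0)}$ almost surely.

By the zero-one law, $Q(\xi)$ almost surely lies in one piece. Let $\pi$ be the map of this piece onto its odometer. The difference $\pi(Q(\xi))-\pi(Q(\ol\xi))$ is invariant under finite changes, so it is almost surely constant. It also changes sign under $\xi\mapsto\ol\xi$. The odometer has no element of order two, because all its bases are even. Hence the difference vanishes. As in Step 1 above, we conclude that the piece is $X_y^{(m)}$ for some $m\in\Z$ and that $Q(\xi)$ is almost surely eventually core.

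Number the digits in $X_y^{(m)}$ by the levels of $B_y$ from which they come. In \eqref{eq:shift} the $l$-th digit then has weight $rh_l$, where $r=1/h_m$ for $m\ge0$ and $r=2^{|m|}$ for $m<0$. Write $r=r_1/r_2$ with positive integers $r_1,r_2$. Choose $n_0>|m|$ such that $k_{n_0}>2\max(r_1,r_2)$ and such that, with probability greater than $0.9$, all digits of $Q(\xi)$ from level $n_0$ on are core.

Let $\xi'$ be obtained from $\xi$ by flipping one coordinate $s\notin u$ of length $n\ge n_0$. If $n$ is large, then with probability greater than $0.9$ the digits below level $n_0$ are the same for $Q(\xi)$ and $Q(\xi')$. So there is $\xi$ for which this holds and both paths are core from level $n_0$ on.

We have $P(\sigma,\xi')=T^{\delta h_n}P(\sigma,\xi)$, where $\delta\ne0$ is a difference of two core digits of level $n$. The same relation holds between $Q(\xi')$ and $Q(\xi)$. Hence, by \eqref{eq:shift},
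$$r_2\,\delta h_n=r_1\sum_{l\ge n_0}\delta_lh_l,$$
where the sum is finite and each $\delta_l$ is a difference of core digits of level $l$. After all terms are moved to one side, the coefficient of $h_l$ is smaller than $k_l^{L_l+1}<p_l$ in absolute value. So all coefficients vanish, and $r_2\delta=r_1\delta_n$.

The two sides of this equality have the form $r_2(k_n^{t_1}-k_n^{t_2})$ and $r_1(k_n^{t_3}-k_n^{t_4})$, and they are non-zero. Expansions in base $k_n$ with signed digits of absolute value less than $k_n/2$ are unique. Therefore $r_1=r_2$, which means that $m=0$.
\end{proof}

\section{Countable Borel equivalence relations}\label{sect:cber}

Tail equivalence relations are hyperfinite, and so they are classified by \cite{DJK}. In this section we show that, for general countable Borel equivalence relations, Lemma \ref{lem:diag} gives the opposite conclusion. The role of the odometer is played by profinite actions of $\Lambda=\SL_3(\Z)$.

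\begin{theorem}\label{thm:cber}
For every $\St$ quasi-order $\preceq$ on $\Can$, there is a Borel family $(E_x)_{x\in\Can}$ of countable Borel equivalence relations such that the following are equivalent:
\begin{enumerate}
\item $x\preceq y$;
\item $E_x$ is Borel isomorphic to the restriction of $E_y$ to an invariant Borel set;
\item $E_x$ is Borel reducible to $E_y$.
\end{enumerate}
Thus Borel reducibility of countable Borel equivalence relations is a universal $\St$ quasi-order, and both bireducibility and isomorphism are universal $\St$ equivalence relations.
\end{theorem}

For a prime $p\ge5$ put $G_p=\SL_3(\mathbb F_p)$. For an infinite set $J$ of such primes put $G_J=\prod_{p\in J}G_p$, with Haar measure. The group $\Lambda$ embeds densely in $G_J$, so its action by left translations is free, ergodic and profinite. The countable group
$$\Gamma_J=\Lambda\times\bigoplus_{p\in J}G_p$$
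acts on $G_J$ by $(\lambda,h)g=\lambda gh^{-1}$. This action is also free, because an element of $\Lambda$ that is trivial modulo infinitely many primes is trivial.

\begin{lemma}\label{lem:rigid}
Let $f:G_J\to G_{J'}$ be a measurable map that is countable-to-one on a set of full measure. Suppose that $f(\lambda g)\in\Gamma_{J'}f(g)$ for all $\lambda\in\Lambda$ and almost all $g$. Then $J\setminus J'$ is finite.
\end{lemma}

\begin{proof}
Write $f(\lambda g)=\omega(\lambda,g)f(g)$. By freeness, $\omega$ is a cocycle with values in $\Gamma_{J'}$. By Theorem \ref{thm:ioana}, we may change $f(g)$ inside its $\Gamma_{J'}$-orbit so that $\omega(\lambda,g)$ depends only on $\lambda$ and on a fixed finite set of coordinates of $g$. The new map is still countable-to-one.

Let $K\subset G_J$ be the open subgroup on which these coordinates are trivial, and let $\Lambda_0=\Lambda\cap K$. Then $\Lambda_0$ is dense in $K$, and on $\Lambda_0\times K$ the cocycle is a homomorphism $\theta=(\theta_1,\theta_2):\Lambda_0\to\Gamma_{J'}$. The group $\Lambda_0$ has finite index in $\Lambda$, so it is finitely generated. Hence $\theta_2$ is trivial outside finitely many coordinates. Delete these coordinates from $J'$. The map $f$ remains countable-to-one, and now
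$$f(\lambda g)=\theta_1(\lambda)f(g)\qquad\text{for }\lambda\in\Lambda_0\text{ and almost all }g\in K.$$

For $h\in K$, the function $g\mapsto f(g)^{-1}f(gh)$ on $K$ is $\Lambda_0$-invariant. So it is almost everywhere equal to a constant $\psi(h)$, and $\psi:K\to G_{J'}$ is a homomorphism.

Suppose that $\psi$ is trivial on $G_p$ for all $p$ in an infinite set $I$. Then $f$ is almost everywhere invariant under finite changes of the coordinates in $I$. By the zero-one law and Fubini's theorem, $f$ is almost everywhere independent of these coordinates. This is impossible for a countable-to-one map.

Thus, for all but finitely many $p\in J$, there is a non-trivial homomorphism $G_p\to G_q$ with $q\in J'$. By Lemma \ref{lem:SL}, $q=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cber}]
Fix an injection $\ell$ from $\T\times\{0,1,2\}$ to the primes $p\ge5$. For a labeling $\sigma$ and $a\in\Can$, put
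$$J(\sigma,a)=\{\ell(s,\sigma(s)):s\in\T\}\cup\{\ell(a|n,2):n\in\N\}.$$
If $J(\sigma,a)\setminus J(\sigma',a')$ is finite, then $a=a'$ and $\sigma'$ is a finite change of $\sigma$.

Let $Y_x$ be the set of quadruples $(\sigma,a,g,c)$, with $g\in G_{J(\sigma,a)}$ and $c\in\mathcal C$, that satisfy two conditions:
\begin{enumerate}
\item[(a)] the chain $c$, started at $x$, has a flagged position $i$ with $z_i=a$;
\item[(b)] every branch followed by $\sigma$ meets every $S_i(x,c)$ in a finite set.
\end{enumerate}
The branches followed by $\sigma$ are enumerated by the threads, so these conditions are Borel in $(x,\sigma,a,c)$.

Declare $(\sigma,a,g,c)$ and $(\sigma',a',g',c')$ to be $E_x$-equivalent if $a=a'$, $c=c'$, the labeling $\sigma'$ is a finite change of $\sigma$, and there is $\lambda\in\Lambda$ with $g'_p=\lambda g_p$ for all but finitely many $p$. This is a Borel family of countable Borel equivalence relations.

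If $x\preceq y$, then by (C2) the substitution $c\mapsto c^+$ maps $E_x$ isomorphically onto the restriction of $E_y$ to an invariant Borel set. So (1) implies (2). Clearly (2) implies (3).

Now let $F$ be a Borel reduction of $E_x$ to $E_y$. It is countable-to-one. Fix any branch $u$, let $\sigma\in\Sigma_u$, and put $J=J(\sigma,x)$. By (C3), $(\sigma,x,g,c^x)\in Y_x$ for every $g\in G_J$. Write
$$F(\sigma,x,g,c^x)=(\sigma_g,a_g,f_0(g),c_g).$$
The functions $a_g$ and $c_g$ are invariant under finite changes of $g$. So they are almost everywhere equal to constants $a(\sigma)$ and $c(\sigma)$. The map $\sigma\mapsto c(\sigma)$ is Borel. It is invariant under finite changes of $\sigma$, because such a change replaces only finitely many factors of $G_J$ and $c_g$ does not depend on those coordinates.

For each $\lambda\in\Lambda$, the labeling $\sigma_{\lambda g}$ is a finite change of $\sigma_g$. By Theorem \ref{thm:T}, almost all $\sigma_g$ are finite changes of a single labeling $\sigma'$. Put $J'=J(\sigma',a(\sigma))$. Define $f(g)\in G_{J'}$ from $f_0(g)$ by deleting the finitely many coordinates outside $J'$ and filling the finitely many missing ones with the identity.

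The map $f$ satisfies the hypotheses of Lemma \ref{lem:rigid}. Hence $a(\sigma)=x$, and $\sigma'$ is a finite change of $\sigma$. In particular, almost all $\sigma_g$ follow the same branches as $\sigma$. Since $F$ takes values in $Y_y$, conditions (a) and (b) give the following. The chain $c(\sigma)$, started at $y$, has a position with $z_i=x$, and every branch followed by $\sigma$ meets every $S_i(y,c(\sigma))$ in a finite set.

By Lemma \ref{lem:diag}, there is a chain $c^*$ such that every branch is followed by some $\sigma$ with $c(\sigma)=c^*$. Then all $S_i(y,c^*)$ are well-founded, and (C1) gives $x\preceq y$. So (3) implies (1).

The last assertion of the theorem follows from Remark \ref{rem:upper} and the Schr\"oder--Bernstein argument.
\end{proof}

\section{Open problems}\label{sect:OP}

We list several restrictions of the isomorphism problem that our construction does not reach.

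\begin{enumerate}
\item The diagrams in Theorem \ref{thm:stat} are reducible and have unbounded row sums. Does the theorem hold for irreducible stationary diagrams, or for stationary diagrams of bounded size in the sense of \cite{BJKS}?

\item The incidence matrices of $B_x$ depend on $x$. Is Borel isomorphism universal among the Vershik maps given by different orders on one simple Bratteli diagram?

\item The number of vertices at level $n$ of $B_x$ tends to infinity. What is the complexity of Borel isomorphism for Cantor minimal systems of finite topological rank?

\item Does Theorem \ref{thm:cber} hold for treeable equivalence relations?
\end{enumerate}

\appendix
\section{Rigidity of profinite actions}\label{app}

We collect here the results used in Section \ref{sect:cber}. Recall that $\SL_3(\Z)$ has Kazhdan's property (T) and maps onto $\SL_3(\Z/N\Z)$ for every $N$.

\begin{theorem}[see {\cite[Appendix A]{HK}}]\label{thm:T}
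Let a countable group $\Lambda$ with property (T) act ergodically on a standard probability space $Z$, preserving the measure. Let $f:Z\to\Can$ be measurable. Suppose that $f(\lambda z)$ and $f(z)$ differ in finitely many coordinates for all $\lambda$ and almost all $z$. Then there is $b\in\Can$ such that $f(z)$ and $b$ differ in finitely many coordinates for almost all $z$.
\end{theorem}

\begin{theorem}[{\cite[Theorem B]{Ioana}}]\label{thm:ioana}
Let a countable group $\Lambda$ with property (T) act freely and ergodically on $Z=\varprojlim Z_n$, an inverse limit of measure preserving actions on finite probability spaces. Then every measurable cocycle from $\Lambda\times Z$ to a countable group is cohomologous to a cocycle that factors through $\Lambda\times Z_n$ for some $n$.
\end{theorem}

\begin{lemma}\label{lem:SL}
If $p\ge5$ and $q\ne p$ are primes, then every homomorphism from $\SL_3(\mathbb F_p)$ to $\SL_3(\mathbb F_q)$ is trivial.
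\end{lemma}

\begin{proof}
A proper normal subgroup of $\SL_3(\mathbb F_p)$ is central and has order dividing $3$. So a non-trivial homomorphism is injective on the group $U$ of upper unitriangular matrices, which is non-abelian of order $p^3$. Over the algebraic closure of $\mathbb F_q$, representations of $U$ are semisimple, and the irreducible ones have degree $1$ or $p$. Since $3<p$, every representation of $U$ of degree $3$ has abelian image. This is a contradiction.
\end{proof}

\end{document}
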